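\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\codim}{codim}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Alternating expansions of closed Katalan functions]
{Closed Katalan functions as alternating sums of dual stable Grothendieck polynomials}
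\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blasiak, Morse, and Seelinger conjectured that, for every root ideal $\Psi$ and every
partition $\lambda$, the Katalan function $K(\Psi;\Psi;\lambda)$ expands into dual stable
Grothendieck polynomials with signs that alternate by degree. We prove this conjecture,
which is the $K$-theoretic counterpart of the Schur positivity of Catalan functions.

We also extend the result to Katalan functions with additional lowering operators. Each
coefficient is, up to the predicted sign, the dimension of a space of invariants in the
hypercohomology of a Koszul complex.
\end{abstract}

\maketitle

\section{Introduction}

Raising operator formulas give compact descriptions of Schubert classes, but they contain so
many cancellations that positivity is rarely visible in them. In this paper, we study a
positivity problem for a large family of such formulas coming from $K$-theory.

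Let $\Psi$ be a \emph{root ideal}, that is, an upper order ideal in
$\Delta_\ell^+:=\{(i,j)\mid 1\le i<j\le \ell\}$. The \emph{Catalan functions} of Chen and
Haiman \cite{Ch} and Panyushev \cite{Pa}, with their parameter set to $1$, are
\[
H(\Psi;\lambda)=\prod_{(i,j)\in\Delta^+_\ell\setminus\Psi}(1-R_{ij})\,h_\lambda .
\]
Blasiak, Morse, Pun, and Summers \cite{BMPS} found the $k$-Schur functions among them.
Blasiak, Morse, and Pun \cite{BMP} proved that $H(\Psi;\lambda)$ is Schur positive whenever
$\lambda$ is a partition, and Kato \cite{Ka} proved the underlying cohomology vanishing.

Blasiak, Morse, and Seelinger \cite{BMS} introduced inhomogeneous versions $K(\Psi;M;\lambda)$,
called \emph{Katalan functions}, which depend in addition on a multiset $M$. Put
$L(\Psi):=\bigsqcup_{(i,j)\in\Psi}\{j\}$. We call
\[
K(\Psi;\Psi;\lambda):=K(\Psi;L(\Psi);\lambda)
\]
a \emph{closed Katalan function}. Its component of degree $|\lambda|$ is $H(\Psi;\lambda)$.
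For $\Psi=\varnothing$ it is the dual stable Grothendieck polynomial $g_\lambda$, which
represents a Schubert structure sheaf in the $K$-homology of the infinite Grassmannian. On the
basis of computer experiments, it was conjectured in \cite[\S2]{BMS} that the expansion of a
closed Katalan function of partition weight in the basis $\{g_\mu\}$ has alternating signs.
The following theorem settles this conjecture.

\begin{thm}\label{thm:main}
Let $\Psi\subset\Delta_\ell^+$ be a root ideal, and $\lambda$ a partition with at most $\ell$
parts. Then
\[
K(\Psi;\Psi;\lambda)=\sum_\mu a_\mu\, g_\mu
\qquad\text{with}\qquad (-1)^{|\lambda|-|\mu|}a_\mu\in\Z_{\ge0}.
\]
\end{thm}

The coefficients with $|\mu|=|\lambda|$ are those treated in \cite{BMP}. In lower degrees, two
families of cases follow from earlier work. If $\Psi$ is parabolic, then the function is a
product of dual stable Grothendieck polynomials, and Buch's coproduct rule \cite{Bu} applies. If
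$\lambda_1\le k$ and $\Psi=\{(i,j)\mid \lambda_i+j-i>k\}$, then Ikeda, Iwao, and Naito
\cite{IIN} proved that the function represents the structure sheaf of an affine Schubert
variety. Such a variety has rational singularities, so Brion's theorem \cite{Br} applies. For
arbitrary $(\Psi,\lambda)$, we know no variety with rational singularities that could play this
role.

Our proof gives a more general statement, of which Theorem~\ref{thm:main} is the case
$\nu=\varnothing$. For a partition $\nu$, let $M_\nu$ be the multiset containing $i$ with
multiplicity $\nu_i$.

\begin{thm}\label{thm:general}
Let $\kappa,\nu$ be partitions with at most $\ell$ parts, and $\lambda=\kappa+\nu$. For every
root ideal $\Psi\subset\Delta_\ell^+$, the coefficients in
\begin{equation}\label{eq:a}
K(\Psi;L(\Psi)\sqcup M_\nu;\lambda)=\sum_\mu a_\mu\, g_\mu
\end{equation}
satisfy $(-1)^{|\lambda|-|\mu|}a_\mu\in\Z_{\ge0}$.
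\end{thm}

We start from a formula used in \cite{IIN}: with the closed choice $M=L(\Psi)$,
each non-root contributes a single factor
$(1-L_j)^{-1}(1-R_{ij})$, and it is shown in \cite{IIN} that the straightening of closed
$k$-Schur Katalan functions realizes the action of the affine $0$-Hecke algebra on Schubert
structure sheaves. For arbitrary $\Psi$, we make a fractional linear
substitution that turns the above factor into the factor $1-\zeta_i/\zeta_j$ of Demazure's
character formula. (For $\Psi=\varnothing$, compare the bialternant formula of Amanov and
Yeliussizov \cite{AY}.) The coefficient $a_\mu$ then becomes the Euler characteristic of a
twisted Koszul complex.

As in \cite{Br}, we prove that the cohomology lives in one degree. Vanishing in positive degrees
comes from an affine Bott--Samelson variety, the geometric form of a word in the $0$-Hecke
algebra. Vanishing in negative degrees is the main difficulty, because the equations need not
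form a regular sequence. We show that the strata of excess dimension contribute no invariants.
The method is Teleman's weight argument for local cohomology \cite{Te} (see also \cite{HL}).
The line bundles that arise here need not be nef, so we replace the usual stratification by
instability with a recursion on homomorphisms (Lemma~\ref{lem:vanish}).

\subsection*{Future works and related results}
There are further positivity conjectures for Katalan functions in \cite{BMS}, which we do not
prove. One refines Theorem~\ref{thm:main} by using closed $k$-Schur Katalan functions in place
of the $g_\mu$. Others concern Schur and $k$-Schur expansions; in that direction, Bai and Guo
\cite{BG} recently proved that $K$-$k$-Schur functions are $k$-Schur positive. It would also be
desirable to find a combinatorial rule for $|a_\mu|$ extending the katabolism formula of
\cite{BMP}. Remark~\ref{rem:graded} shows that the most obvious graded version of
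Theorem~\ref{thm:main} is false.

\subsection*{Organization}
Section~\ref{sec:def} fixes the notation and introduces the filtered modules used later.
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:general}. In
Appendix~\ref{app}, we construct the boundary divisor needed for the vanishing in positive
degrees.

\section{Basic definitions}\label{sec:def}

We work over $\C$. Fix $\ell\ge1$ and a root ideal $\Psi\subset\Delta^+_\ell$, and put
$[\ell]:=\{1,\dots,\ell\}$. There is a weakly increasing function $p:[\ell]\to[\ell]$, with
$p(i)\ge i$, such that
\[
(i,j)\in\Psi\iff j>p(i).
\]
A product over $(i,j)\notin\Psi$ is always taken within $\Delta_\ell^+$. The conjugate of a
partition $\mu$ is denoted by $\mu'$.

\subsection{Stable Grothendieck polynomials and their duals}
The stable Grothendieck polynomial $G_\mu$ vanishes in $\ell$ variables if $\mu$ has more than
$\ell$ parts. Otherwise we have (see \cite{IN})
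\begin{equation}\label{eq:G}
G_\mu(y_1,\dots,y_\ell)=\sum_{w\in S_\ell}w\Bigl(y^\mu\prod_{i<j}\frac{y_i(1-y_j)}{y_i-y_j}\Bigr).
\end{equation}
The $g_\mu$ form the dual basis with respect to the Hall inner product \cite{LP}.

\subsection{Katalan functions}
For $\gamma\in\Z^\ell$, put $h_\gamma=h_{\gamma_1}\cdots h_{\gamma_\ell}$, where $h_m$ is the
complete symmetric function and $h_m=0$ for $m<0$. The operators $R_{ij}$ and $L_j$ add
$\varepsilon_i-\varepsilon_j$ and $-\varepsilon_j$, respectively, to the subscript $\gamma$. By
\cite[\S2.1]{BMS}, the Katalan function of a multiset $M$ on $[\ell]$ is
\[
K(\Psi;M;\gamma)=\prod_{j\in M}(1-L_j)\prod_{(i,j)\notin\Psi}(1-R_{ij})
\prod_{(i,j)\in\Delta_\ell^+}(1-L_j)^{-1}\,h_\gamma .
\]
As in \cite[\S2.6]{IIN}, where $\nu=\varnothing$, this simplifies to
\begin{equation}\label{eq:closed}
K(\Psi;L(\Psi)\sqcup M_\nu;\lambda)=\prod_i(1-L_i)^{\nu_i}
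\prod_{(i,j)\notin\Psi}\frac{1-R_{ij}}{1-L_j}\;h_\lambda .
\end{equation}

\subsection{$\Psi$-modules}

\begin{defn}
A \emph{$\Psi$-module} is a vector space $W$ with two filtrations
\[
W=F^1\supset\cdots\supset F^{\ell+1}=0,\qquad 0=E_0\subset\cdots\subset E_\ell=W,
\]
whose successive quotients have dimension at most $1$, and an endomorphism $x$ such that
$xF^i\subset F^{p(i)+1}$ for all $i\in[\ell]$. Its \emph{type} is the pair $\tau=(I,J)$, where
$I=\{i\mid F^i\ne F^{i+1}\}$ and $J=\{j\mid E_j\ne E_{j-1}\}$. We put $|\tau|=\dim W$. A
\emph{morphism} is a linear map that commutes with $x$ and preserves both filtrations.
\end{defn}

An $x$-stable subspace $W'\subset W$ and the quotient $W/W'$ are $\Psi$-modules with the induced
filtrations. Their types $\tau',\tau''$ are complementary in $\tau$, and we write
$\tau=\tau'\sqcup\tau''$. A morphism is called \emph{surjective} if the underlying linear map is
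surjective; we do not require this on the terms of the filtrations. A function on types is
\emph{additive} if it has the form $(I,J)\mapsto\sum_{i\in I}c_i+\sum_{j\in J}c'_j$. We also
evaluate such functions on modules.

For $\Psi$-modules $T$ and $W$, let $\Hom(T,W)$ be the space of all linear maps. Let $\Hom_F$,
$\Hom_E$, and $\Hom_\Psi$ be the subspaces of maps $\phi$ with $\phi F^i\subset F^i$,
$\phi E_i\subset E_i$, and $\phi F^i\subset F^{p(i)+1}$ for all $i$, respectively. The number
\begin{equation}\label{eq:chi}
\chi(T,W):=\dim\Hom_F(T,W)+\dim\Hom_E(T,W)-\dim\Hom(T,W)-\dim\Hom_\Psi(T,W)
\end{equation}
depends only on the two types and is additive in $W$.

Let $\cM_\tau$ be the variety of $\Psi$-module structures of type $\tau$ on a fixed space $W$ of
dimension $|\tau|$. It is a $\GL(W)$-equivariant vector bundle over a product of two flag
varieties.

\subsection{Framings and Koszul complexes}
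A \emph{framing} is a functor $P$ of the form $P(W)=\bigoplus_c P_c(W)$, a finite sum in which
each $P_c$ is one of the functors $F^i$ or $E_j$. The function $\dim P$ is additive. For
$\xi\in P(W)$, let $\langle\xi\rangle$ be the smallest $x$-stable subspace of $W$ containing all
the components of $\xi$. Note that $\xi\in P(\langle\xi\rangle)$. We write $\cX_\tau$ for the
total space of $P$ over $\cM_\tau$, and $\cX_\tau^\circ$ for the open subset where
$\langle\xi\rangle=W$. Pullbacks of bundles are not indicated in the notation.

The Koszul complex of a section of a vector bundle $Q$ has the term $\bigwedge^rQ^*$ in
cohomological degree $-r$. It is exact away from the zeros of the section. Equivariant
cohomology groups of sheaves, with or without supports, are rational representations \cite{Ke},
so taking $\GL(W)$-invariants in them is exact.

\section{Proof of Theorem \ref{thm:general}}\label{sec:proof}

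Fix $\kappa,\nu,\lambda$ as in the theorem. In \S\ref{sec:CT} and \S\ref{sec:Euler}, we express
$a_\mu$ as an Euler characteristic. In \S\ref{sec:outline}, the theorem is reduced to two
vanishing statements, which are proved in the remaining two subsections.

\subsection{A constant term formula}\label{sec:CT}
For a symmetric function $f$, the Hall inner product $\langle h_\gamma,f\rangle$ is the
coefficient of $y^\gamma$ in $f(y_1,\dots,y_\ell)$. Hence \eqref{eq:closed} gives
\begin{equation}\label{eq:CTy}
a_\mu=\CT_y\Bigl(y^{-\lambda}\prod_i(1-y_i)^{\nu_i}
\prod_{(i,j)\notin\Psi}\frac{1-y_j/y_i}{1-y_j}\;G_\mu(y_1,\dots,y_\ell)\Bigr),
\end{equation}
where $\CT_y$ is the constant term of the Laurent expansion at $y=0$. In particular, $a_\mu=0$
if $\mu$ has more than $\ell$ parts. From now on, we fix $\mu$ with at most $\ell$ parts.

\begin{lem}\label{lem:CT}
Expanding in Laurent series in $\zeta_1^{-1},\dots,\zeta_\ell^{-1}$, we have
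\begin{equation}\label{eq:CTz}
(-1)^{|\lambda|-|\mu|}a_\mu=\CT_\zeta\Bigl(\zeta^\lambda\prod_i(1-\zeta_i^{-1})^{\kappa_i}
\prod_{(i,j)\notin\Psi}(1-\zeta_i/\zeta_j)\;\Gamma_\mu\Bigr),
\end{equation}
where
\[
\Gamma_\mu:=\sum_{w\in S_\ell}w\Biggl(\frac{\zeta^{-\mu}\prod_j(1-\zeta_j^{-1})^{-\mu_j-1}}
{\prod_{i<j}(1-\zeta_i/\zeta_j)}\Biggr).
\]
\end{lem}

\begin{proof}
Substitute $y_i=(1-\zeta_i)^{-1}=-\zeta_i^{-1}(1-\zeta_i^{-1})^{-1}$ in \eqref{eq:CTy}. By the
invariance of residues under a change of local parameter,
$\CT_y(f)=\CT_\zeta\bigl(f\prod_i(1-\zeta_i^{-1})^{-1}\bigr)$. Moreover,
\[
y_i^{-1}=-\zeta_i(1-\zeta_i^{-1}),\qquad y_i^{-1}(1-y_i)=-\zeta_i,\qquad
\frac{1-y_j/y_i}{1-y_j}=1-\frac{\zeta_i}{\zeta_j}.
\]
By \eqref{eq:G}, these identities also give
$G_\mu\prod_i(1-\zeta_i^{-1})^{-1}=(-1)^{|\mu|}\Gamma_\mu$. The lemma follows, since
$\lambda=\kappa+\nu$.
\end{proof}

\subsection{The coefficients as Euler characteristics}\label{sec:Euler}
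For a $\Psi$-module $W$, define
\begin{equation}\label{eq:PQ}
P_\mu(W):=W\oplus\bigoplus_{c=1}^{\mu_1}E_{\mu'_c},\qquad
Q_\kappa(W):=\bigoplus_{b=1}^{\kappa_1}W/F^{\kappa'_b+1}.
\end{equation}
If $W$ has type $(I,J)$, then
\begin{equation}\label{eq:dims}
\dim P_\mu(W)=\sum_{j\in J}(\mu_j+1),\qquad \dim Q_\kappa(W)=\sum_{i\in I}\kappa_i .
\end{equation}
Choose a matrix $f=(f_{bc})$, with $1\le b\le\kappa_1$ and $0\le c\le\mu_1$, of polynomials in
one variable of degree less than $\ell$. For $\xi=(\xi_0,\dots,\xi_{\mu_1})\in P_\mu(W)$, put
\begin{equation}\label{eq:eta}
\eta_b:=\sum_c f_{bc}(x)\,\xi_c\in W .
\end{equation}
For every type $\tau$, the classes of the $\eta_b$ define an equivariant section $s_f$ of
$Q_\kappa$ on the total space $\cX_\tau$ of the framing $P_\mu$.

Let $V=\C^\ell$, and let $X$ be this total space for $\tau=([\ell],[\ell])$. Then
$X=N_\Psi\times D_\mu$, where $N_\Psi$ parametrizes the pairs $(F,x)$ and $D_\mu$ the pairs
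$(E,\xi)$. Both factors are homogeneous vector bundles over the flag variety of $V$. Let $\cK$
be the Koszul complex of $s_f$ on $X$, and put
\[
\cL_\lambda:=\bigotimes_i(F^i/F^{i+1})^{\otimes\lambda_i},\qquad
\cL'_\mu:=\bigotimes_j(E_j/E_{j-1})^{\otimes(-\mu_j)},\qquad \cL:=\cL_\lambda\boxtimes\cL'_\mu .
\]

\begin{prop}\label{prop:Euler}
The spaces $\HH^n(X,\cL\otimes\cK)^{\GL(V)}$ are finite-dimensional, and
\[
(-1)^{|\lambda|-|\mu|}a_\mu=\sum_n(-1)^n\dim\HH^n(X,\cL\otimes\cK)^{\GL(V)} .
\]
\end{prop}

\begin{proof}
Let the basis vector $e_i$ of $V$ have weight $\zeta_i$. The cohomology $H^*(D_\mu,\cL'_\mu)$ is
graded by the degree $d$ in $\xi$. Its graded pieces are finite-dimensional, with central weight
$-|\mu|-d$. By the Atiyah--Bott formula, its alternating character is $\Gamma_\mu$.

Let $B$ be the stabilizer of the flag $F^i=\operatorname{span}(e_i,\dots,e_\ell)$, with
nilradical $\mathfrak u$. Then $N_\Psi=\GL(V)\times_B\mathfrak n$, where $\mathfrak n^*$ has the
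weights $\zeta_i/\zeta_j$ for $(i,j)\in\Psi$. The invariant part of the cohomology of the
homogeneous bundle attached to a $B$-module $Z$ is computed by the weight zero part of
$\bigwedge^\bullet\mathfrak u^*\otimes Z$, and $\mathfrak u^*$ has the weights $\zeta_i/\zeta_j$
for $i<j$. By the K\"unneth formula, we have to apply this to
\[
Z=\C_\lambda\otimes\textstyle\bigwedge^rQ_\kappa(V)^*\otimes\Sym\mathfrak n^*\otimes
H^q(D_\mu,\cL'_\mu).
\]
The weight zero part is finite-dimensional: the central weight determines $d$, and the weights
of $\Sym^m\mathfrak n^*$ are sums of $m$ positive roots. The alternating character of
$\bigwedge^\bullet Q_\kappa(V)^*$ is $\prod_i(1-\zeta_i^{-1})^{\kappa_i}$, and that of
$\bigwedge^\bullet\mathfrak u^*\otimes\Sym\mathfrak n^*$ is
$\prod_{(i,j)\notin\Psi}(1-\zeta_i/\zeta_j)$. So the total alternating sum is the right-hand
side of \eqref{eq:CTz}.
\end{proof}

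\subsection{Outline of Proof of Theorem \ref{thm:general}}\label{sec:outline}
We will prove the following two statements.

\begin{prop}\label{prop:pos}
For every $f$, we have $\HH^n(X,\cL\otimes\cK)=0$ for $n>0$.
\end{prop}

\begin{lem}[Key lemma]\label{lem:key}
For general $f$, we have $\HH^n(X,\cL\otimes\cK)^{\GL(V)}=0$ for $n<0$.
\end{lem}

Together with Proposition~\ref{prop:Euler}, they give, for general $f$,
\begin{equation}\label{eq:dim}
(-1)^{|\lambda|-|\mu|}a_\mu=\dim\HH^0(X,\cL\otimes\cK)^{\GL(V)},
\end{equation}
and hence Theorems~\ref{thm:general} and~\ref{thm:main}.

\begin{example}
Let $\ell=2$ and $\Psi=\{(1,2)\}$, so that $K(\Psi;\Psi;\lambda)=h_{\lambda_1}h_{\lambda_2}$.
For $\lambda=\kappa=(1,1)$ and $\mu=(1)$, the series in \eqref{eq:CTz} is
$\zeta_1\zeta_2\sum_{m\ge1}h_m(\zeta_1^{-1},\zeta_2^{-1})$. Its constant term is $1$, in
agreement with $h_1^2=g_{(2)}+g_{(1,1)}-g_{(1)}$.
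\end{example}

\begin{rem}\label{rem:graded}
It is essential that \eqref{eq:eta} involves $x$. For constant $f$, the complex is graded by the
degree in $x$. Recording this degree by $t$, we replace the product over $(i,j)\notin\Psi$ in
\eqref{eq:CTz} by $\prod_{i<j}(1-\zeta_i/\zeta_j)\prod_{(i,j)\in\Psi}(1-t\zeta_i/\zeta_j)^{-1}$.
Take $\Psi=\{(1,2)\}$, $\lambda=\kappa=(2,2)$, and $\mu=(3)$. The part of degree zero of
$\zeta^\lambda\prod_i(1-\zeta_i^{-1})^2\,\Gamma_\mu$ is
$\zeta^\lambda\cdot(2s_{(4)}-s_{(3,1)})(\zeta_1^{-1},\zeta_2^{-1})$. So the graded Euler
characteristic is $2t^2-t$, which has a negative coefficient.
\end{rem}

\subsection{Proof of Proposition \ref{prop:pos}}
We use the Kawamata--Viehweg theorem in the following form \cite[\S1-2]{KMM}. Let $Z$ be a
smooth variety that is projective over an affine variety, let $(Z,\Delta)$ be a klt pair, and
let $\mathcal A$ be a line bundle such that $\mathcal A-K_Z-\Delta$ is ample. Then
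$H^n(Z,\mathcal A)=0$ for $n>0$. The next lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:Fano}
There is an effective $\mathbb Q$-divisor $\Delta$ on $N_\Psi$ such that $(N_\Psi,\Delta)$ is
klt and $-K_{N_\Psi}-\Delta$ is ample.
\end{lem}

The variety $D_\mu$ is projective over $V^{\mu_1+1}$, and
$\cL'_\mu\cong\bigotimes_{c\ge1}(\det E_{\mu'_c})^{-1}$ is its relative canonical bundle over
the flag variety. Since the flag variety is Fano, and ampleness is preserved under pullback by
affine morphisms, we obtain
\begin{equation}\label{eq:van1}
H^n(D_\mu,\cL'_\mu)=0\qquad(n>0).
\end{equation}
Next, let $\widetilde N\subset N_\Psi\times V^{\kappa_1}$ be the subbundle defined by
$\eta_b\in F^{\kappa'_b+1}$ for all $b$, where the $\eta_b$ are now independent vectors. It is
projective over $\End(V)\times V^{\kappa_1}$. Its relative canonical bundle over $N_\Psi$ is
isomorphic to $\bigotimes_b\det(V/F^{\kappa'_b+1})=\cL_\kappa$. Therefore
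$\cL_\lambda-K_{\widetilde N}-\Delta$ is the pullback of $\cL_\nu-K_{N_\Psi}-\Delta$. This is
ample because $\cL_\nu$ is globally generated. Hence
\begin{equation}\label{eq:van2}
H^n(\widetilde N,\cL_\lambda)=0\qquad(n>0).
\end{equation}

Put $A=\C[\End(V)]$, $A'=A\otimes\C[V^{\kappa_1}]$, and $U=A\otimes H^0(D_\mu,\cL'_\mu)$. Formula
\eqref{eq:eta} makes $U$ an $A'$-module that is free over $A$. The subvariety $\widetilde N$ is
the zero locus of a regular section of $Q_\kappa$. Twist its Koszul complex by $\cL_\lambda$, and
let $\mathcal C$ be the total \v Cech complex for a finite affine cover of $N_\Psi$. By
\eqref{eq:van2}, $\mathcal C$ is quasi-isomorphic to $H^0(\widetilde N,\cL_\lambda)$. Its terms
have the form $C\otimes_AA'$ for $A$-modules $C$, and
$\operatorname{Tor}^{A'}_{r}(C\otimes_AA',U)=\operatorname{Tor}^A_{r}(C,U)=0$ for $r>0$. Thus
\[
\mathcal C\otimes_{A'}U\simeq H^0(\widetilde N,\cL_\lambda)\otimes^{\mathbf L}_{A'}U,
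\]
which has no cohomology in positive degrees. By \eqref{eq:van1}, the left-hand side computes
$\HH^*(X,\cL\otimes\cK)$. This proves Proposition~\ref{prop:pos}.

\subsection{Proof of Lemma \ref{lem:key}}

\subsubsection{Stratification by the generated submodule}
Let $P$ be an arbitrary framing, and $\tau$ a type. For $\tau=\tau'\sqcup\tau''$, let
$S_{\tau'}\subset\cX_\tau$ be the locus where $\langle\xi\rangle$ has type $\tau'$. This is the
analogue of a standard stratification for framed quiver representations \cite{ER}. Order the
strata by increasing $\dim\langle\xi\rangle$, and then by decreasing
$\sum_i\dim(\langle\xi\rangle\cap F^i)+\sum_j\dim(\langle\xi\rangle\cap E_j)$. By
semicontinuity, the union of every initial segment is closed. Consequently, \emph{the invariant
hypercohomology of an equivariant complex vanishes in a given degree if its invariant local
hypercohomology along every stratum vanishes in that degree.}

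Fix a decomposition $W=W'\oplus W''$ of vector spaces with $\dim W'=|\tau'|$. Let
$H\subset\GL(W)$ be the stabilizer of $W'$. Then $S_{\tau'}=\GL(W)\times_HS_0$, where $S_0$ is
the locus in $S_{\tau'}$ on which $\langle\xi\rangle=W'$. Passing to the submodule and the
quotient gives a map
\[
q:S_0\longrightarrow C:=\cX^\circ_{\tau'}\times\cM_{\tau''}.
\]
Over a point of $C$, the choices of $F$ form a torsor under $\Hom(W'',W')/\Hom_F(W'',W')$, and
similarly for $E$. The choices of $x$ then form a torsor under $\Hom_\Psi(W'',W')$. Thus $q$ is
a composition of torsors under vector bundles, and $S_{\tau'}$ is smooth. Direct sums define a
section of $q$, by which we regard $C$ as a subvariety of $S_0$.

Let $\cN$ be the normal bundle of $S_{\tau'}$, and let $z\in C$. Under the scalars on $W''$, the
tangent space $T_z\cX_\tau$ has weights $-1,0,1$. The parts of weights $-1$ and $0$ together form
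$T_zS_0$. The part of weight $1$ has a filtration with quotients
\begin{equation}\label{eq:normal}
\frac{\Hom(W',W'')}{\Hom_F(W',W'')},\qquad \frac{\Hom(W',W'')}{\Hom_E(W',W'')},\qquad
\Hom_\Psi(W',W''),\qquad P(W'').
\end{equation}
The space $\cN_z$ is the quotient of this part by the tangent space $\Hom(W',W'')$ of
$\GL(W)/H$. In particular, if $S_{\tau'}$ is not empty, then
\begin{equation}\label{eq:codim}
\codim S_{\tau'}=\dim P(\tau'')-\chi(\tau',\tau'').
\end{equation}

\subsubsection{Weights}
Suppose that a $\Psi$-module is a direct sum $W_1\oplus W_2$ of $\Psi$-modules. The
one-parameter subgroup $c\mapsto\mathrm{id}_{W_1}\oplus c\,\mathrm{id}_{W_2}$ fixes the
corresponding point of $\cM_\tau$, so it acts on the fiber of any equivariant bundle at that
point. We call its weights the \emph{$W_2$-weights}.

\begin{defn}
Let $\theta$ be an additive function, $Y$ a smooth variety with trivial $\GL(W)$-action, and
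$\cG$ a $\GL(W)$-equivariant vector bundle on $Y\times\cM_\tau$. We write $\cG\succ\theta$ if,
at every point and for every decomposition $W=W_1\oplus W_2$ of $\Psi$-modules with $W_2\ne0$,
all $W_2$-weights of $\cG$ are strictly greater than $\theta(W_2)$.
\end{defn}

\begin{lem}[Reduction Lemma]\label{lem:reduce}
Let $\tau=\tau'\sqcup\tau''$ and $Y'=Y\times\cX^\circ_{\tau'}$. Suppose that
$H^*(Y'\times\cM_{\tau''},\cG')^{\GL(W'')}=0$ for all $\cG'\succ-\chi(\tau',\cdot)$. Then, for
all $\cG\succ-\dim P$ on $Y\times\cM_\tau$,
\[
H^*_{Y\times S_{\tau'}}(Y\times\cX_\tau,\cG)^{\GL(W)}=0 .
\]
\end{lem}

\begin{proof}
The factor $Y$ is unchanged throughout, and we omit it. Since $S_{\tau'}$ is smooth, $\cG$ has
only one nonzero local cohomology sheaf along it. This sheaf has an exhaustive increasing
filtration with quotients
\[
\cV_m:=\cG\otimes\det\cN\otimes\Sym^m\cN\qquad(m\ge0).
\]
So it suffices to show that $H^*(S_{\tau'},\cV_m)^{\GL(W)}=0$. This space is the abutment of a
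spectral sequence starting from the rational cohomology of $H$ with coefficients in
$H^*(S_0,\cV_m)$. The Levi subgroup of $H$ is $\GL(W')\times\GL(W'')$, its nilradical is
$\mathfrak v=\Hom(W'',W')$, and $q$ is affine. By the Chevalley--Eilenberg complex, it suffices
to show that
\begin{equation}\label{eq:suffices}
H^*\bigl(C,\textstyle\bigwedge^r\mathfrak v^*\otimes q_*\cV_m\bigr)^{\GL(W'')}=0
\qquad(r,m\ge0).
\end{equation}
The scalars on $W''$ act trivially on $C$ and with weight $1$ on the conormal bundle of $C$ in
$S_0$. Hence the sheaf in \eqref{eq:suffices} is the direct sum of its weight spaces, and each
of them is a vector bundle $\cG'$ of finite rank. We claim that $\cG'\succ-\chi(\tau',\cdot)$.

Let $z\in C$, and let $W''=W_1\oplus W_2$ be a decomposition at $z$ with $W_2\neq0$. We bound
the $W_2$-weights of each factor.
\begin{itemize}
\item On $\cG_z$ they exceed $-\dim P(W_2)$, by the decomposition
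$W=(W'\oplus W_1)\oplus W_2$.
\item On $\cN_z$ they are $0$ or $1$. By \eqref{eq:chi} and \eqref{eq:normal}, the weight of
$\det\cN_z$ is $\dim P(W_2)-\chi(W',W_2)$.
\item On $\mathfrak v^*$, and on the cotangent space of $q^{-1}(z)$ at $z$, they are $0$ or $1$,
because these spaces are filtered by subquotients of $\Hom(W'',W')^*$.
\end{itemize}
A weight vector in $\Gamma(q^{-1}(z),\cV_m)$ has the same weight as the leading term of its
Taylor expansion at $z$. Adding the three bounds proves the claim, and \eqref{eq:suffices}
follows from the hypothesis.
\end{proof}

\subsubsection{A vanishing criterion}
The bound $-\chi(\tau',\cdot)$ can be negative, so the central weight alone does not imply the
hypothesis of Lemma~\ref{lem:reduce}. We obtain that hypothesis by applying the same lemma
repeatedly, with framings made of homomorphisms.

\begin{lem}[Vanishing Lemma]\label{lem:vanish}
Let $\sigma$ be an additive function, and $T$ a $\Psi$-module such that
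\begin{equation}\label{eq:hyp}
\sigma(W')\ge0\quad\text{whenever there is a surjective morphism } T\to W'.
\end{equation}
If $\sigma(\tau)<0$, then $H^*(Y\times\cM_\tau,\cG)^{\GL(W)}=0$ for all $Y$ and all
$\cG\succ-\chi(T,\cdot)$.
\end{lem}

\begin{proof}
We use induction on $\dim T+|\tau|$. Note that $W\ne0$, since $\sigma(\tau)<0$. If $T=0$, then
the center of $\GL(W)$ acts trivially on $Y\times\cM_\tau$ and with positive weights on $\cG$,
so there are no invariants.

Let $T\ne0$, and put
\[
P(W)=\Hom_F(T,W),\qquad Q(W)=\Hom_\Psi(T,W)\oplus\frac{\Hom(T,W)}{\Hom_E(T,W)} .
\]
Then $\dim P-\dim Q=\chi(T,\cdot)$. A basis of $T$ adapted to $F$ makes $P$ a framing. On its
total space $\cX_\tau$, consider the section
\[
s(\phi)=\bigl(x\phi-\phi x,\ \phi\bmod\Hom_E(T,W)\bigr)
\]
of $Q$. Its zeros are exactly the morphisms $T\to W$. Let $\cK_s$ be its Koszul complex. Since
$s$ is linear in $\phi$, the direct image of $\cG\otimes\cK_s$ on $Y\times\cM_\tau$ is graded,
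with $P^*$ and $Q^*$ in degree $1$. Its part of degree $0$ is $\cG$. Thus it suffices to prove
\begin{equation}\label{eq:local}
\HH^*_{Y\times S_{\tau'}}(Y\times\cX_\tau,\cG\otimes\cK_s)^{\GL(W)}=0
\end{equation}
for every decomposition $\tau=\tau'\sqcup\tau''$.

If $s$ has no zero on $S_{\tau'}$, then $\cK_s$ is exact near $S_{\tau'}$, and \eqref{eq:local}
holds. Otherwise, choose a zero $\phi\in S_{\tau'}$. It gives a surjective morphism from $T$ to
the module $T':=\langle\phi\rangle=\phi(T)$ of type $\tau'$. Hence $T'$ also satisfies
\eqref{eq:hyp}, and
\[
\sigma(\tau'')=\sigma(\tau)-\sigma(T')<0,\qquad \dim T'+|\tau''|=|\tau|<\dim T+|\tau|.
\]
The inductive hypothesis for $(T',\tau'')$ gives the hypothesis of Lemma~\ref{lem:reduce}. The
$W_2$-weights of $\bigwedge^rQ^*$ are at least $-\dim Q(W_2)$, so
\[
\cG\otimes\textstyle\bigwedge^rQ^*\succ-\chi(T,\cdot)-\dim Q=-\dim P .
\]
Applying Lemma~\ref{lem:reduce} to each term of $\cG\otimes\cK_s$, we obtain \eqref{eq:local}.
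\end{proof}

\subsubsection{An inequality from transversality}
We return to the framing $P_\mu$ and the section $s_f$ of \S\ref{sec:Euler}. If
$\langle\xi\rangle=W$, then the linear map $f\mapsto(\eta_b)_b\in W^{\kappa_1}$ is surjective,
because $x^\ell=0$. So the sections $s_f$ generate $Q_\kappa$ on $\cX_\tau^\circ$. There are
finitely many types. By generic smoothness, a general $f$ therefore has the following property:
\begin{equation}\label{eq:general}
\text{for every $\tau$, the section $s_f$ is transversal to the zero section on $\cX^\circ_\tau$.}
\end{equation}
We fix such an $f$. The next argument is in the spirit of Schofield's theory of general quiver
representations \cite{Sc}.

\begin{lem}\label{lem:ineq}
Let $(T,\xi)$ be a zero of $s_f$ with $\langle\xi\rangle=T$. Then \eqref{eq:hyp} holds for
\[
\sigma:=\dim P_\mu-\dim Q_\kappa-\chi(T,\cdot).
\]
\end{lem}

\begin{proof}
Let $W$ be a $\Psi$-module. For a polynomial $g(t)=\sum_mc_mt^m$ and $\dot x\in\Hom(T,W)$, put
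\[
g[\dot x]:=\sum_mc_m\sum_{r+r'=m-1}x^r\dot x\,x^{r'}\in\Hom(T,W).
\]
Define a linear map
\begin{gather*}
\delta_W:\Hom_\Psi(T,W)\oplus\Hom(T,W)\oplus P_\mu(W)\longrightarrow Q_\kappa(W),\\
\delta_W(\dot x,\gamma,v)_b=\sum_c\bigl(f_{bc}[\dot x]\,\xi_c+f_{bc}(x)(\gamma\xi_c+v_c)\bigr)
\bmod F^{\kappa'_b+1}.
\end{gather*}
It is natural with respect to morphisms of $\Psi$-modules $W$.

We first show that $\delta_T$ is surjective. The element $\delta_T(\dot x,\gamma,v)$ is the
derivative of $s_f$ at $\epsilon=0$ along the curve
\[
\bigl(x+\epsilon\dot x,\ F,\ (1+\epsilon\gamma)E,\ (1+\epsilon\gamma)(\xi+\epsilon v)\bigr).
\]
These curves give all tangent vectors that keep $F$ fixed. Together with the tangent vectors to
the $\GL(T)$-orbit, along which $s_f$ remains zero, they span the tangent space. So $\delta_T$
is surjective by \eqref{eq:general}.

Now let $T\to W$ be a surjective morphism. By \eqref{eq:PQ}, the map
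$Q_\kappa(T)\to Q_\kappa(W)$ is surjective. By naturality, $\delta_W$ is surjective. For
$\alpha\in\Hom_F(T,W)$ and $\beta\in\Hom_E(T,W)$, put
\[
\iota(\alpha,\beta):=(\alpha x-x\alpha,\ \alpha+\beta,\ -\beta\xi).
\]
This lies in the domain of $\delta_W$. Since $g[\alpha x-x\alpha]=\alpha g(x)-g(x)\alpha$, the
$b$-th component of $\delta_W\iota(\alpha,\beta)$ is the class of $\alpha\eta_b$. It vanishes,
because $\eta_b\in F^{\kappa_b'+1}$ and $\alpha$ preserves $F$. If $\iota(\alpha,\beta)=0$, then
$\alpha=-\beta$ commutes with $x$ and kills the generators $\xi_c$ of $T$, so $\alpha=\beta=0$.
Thus $\iota$ embeds $\Hom_F(T,W)\oplus\Hom_E(T,W)$ into $\ker\delta_W$. Counting dimensions and
using \eqref{eq:chi}, we get
\[
\sigma(W)=\dim\ker\delta_W-\dim\Hom_F(T,W)-\dim\Hom_E(T,W)\ge0 .\qedhere
\]
\end{proof}

\subsubsection{Proof of Lemma \ref{lem:key}}
Let $\tau=([\ell],[\ell])=\tau'\sqcup\tau''$, and let $Z\subset X$ be the zero locus of $s_f$. It
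suffices to prove that
\begin{equation}\label{eq:goal}
\HH^n_{S_{\tau'}}(X,\cL\otimes\cK)^{\GL(V)}=0\qquad(n<0).
\end{equation}
If $Z\cap S_{\tau'}$ is empty, then $\cK$ is exact near $S_{\tau'}$, and we are done. Otherwise,
choose a point of $Z\cap S_{\tau'}$, and let $T=\langle\xi\rangle$. The vectors $\eta_b$ lie in
$T$, which carries the induced filtration. So $(T,\xi)$ is a zero of $s_f$ in
$\cX^\circ_{\tau'}$. Let $\sigma$ be the function in Lemma~\ref{lem:ineq}.

\emph{Case 1: $\sigma(\tau'')\ge0$.} By the same observation, $Z\cap S_0$ is the inverse image of
the zero locus of $s_f$ under the smooth map $S_0\to\cX^\circ_{\tau'}$. By \eqref{eq:general}
and \eqref{eq:codim},
\[
\codim_X(Z\cap S_{\tau'})=\dim Q_\kappa(\tau')+\dim P_\mu(\tau'')-\chi(\tau',\tau'')
=|\kappa|+\sigma(\tau'')\ge|\kappa| .
\]
Since $\cK$ is exact away from $Z$, we may replace the support $S_{\tau'}$ in \eqref{eq:goal} by
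$Z\cap S_{\tau'}$. As $X$ is smooth, the local cohomology of a vector bundle with this support
vanishes in degrees less than $|\kappa|$. The terms of $\cK$ lie in degrees at least
$-|\kappa|$, so \eqref{eq:goal} follows.

\emph{Case 2: $\sigma(\tau'')<0$.} By Lemmas~\ref{lem:ineq} and~\ref{lem:vanish}, the hypothesis
of Lemma~\ref{lem:reduce} holds. Consider a decomposition $V=W_1\oplus W_2$ of $\Psi$-modules
with $W_2\ne0$ of type $(I,J)$. By \eqref{eq:dims}, the $W_2$-weights of
$\cL\otimes\bigwedge^rQ_\kappa^*$ are at least
\[
\sum_{i\in I}(\lambda_i-\kappa_i)-\sum_{j\in J}\mu_j\ \ge\ -\sum_{j\in J}\mu_j\ >\
-\dim P_\mu(W_2).
\]
So Lemma~\ref{lem:reduce} applies to every term of $\cL\otimes\cK$, and the space in
\eqref{eq:goal} vanishes for all $n$.

This proves Lemma~\ref{lem:key}, and with it \eqref{eq:dim} and Theorem~\ref{thm:general}.

\appendix
\section{Bott--Samelson varieties and the proof of Lemma \ref{lem:Fano}}\label{app}

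A normal projective variety $Z$ is of \emph{Fano type} if there is an effective
$\mathbb Q$-divisor $\Delta$ such that $(Z,\Delta)$ is klt and $-K_Z-\Delta$ is ample. By a
theorem of Fujino and Gongyo \cite[\S5]{FG}, this property passes to the image under a
surjective morphism of normal projective varieties. We will embed $N_\Psi$ as an open subset of
a smooth projective variety that is the image of a Bott--Samelson variety. The compactification
is, up to conventions, the one constructed by Kato \cite{Ka}, and the embedding goes back to
Lusztig \cite{Lu}. We may assume $\ell\ge2$, since $N_\Psi$ is a point for $\ell=1$.

\subsection{A compactification of $N_\Psi$}
Put $u(j):=\#\{i\mid(i,j)\in\Psi\}$. This function is weakly increasing, and $u(j)\le j-1$. Let
$\overline N_\Psi$ be the variety of chains of $\C[[t]]$-lattices
\[
V[[t]]=\Lambda_0\supset\Lambda_1\supset\cdots\supset\Lambda_\ell,\qquad
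\dim\Lambda_{j-1}/\Lambda_j=1,\qquad t\Lambda_{u(j)}\subset\Lambda_j .
\]
At the $j$-th step, one chooses a hyperplane in $\Lambda_{j-1}/t\Lambda_{u(j)}$, which has
dimension $\ell-j+1+u(j)\ge1$. So $\overline N_\Psi$ is a tower of projective bundles.

The conditions $t\Lambda_{u(j)}\subset\Lambda_j$ for all $j$ are equivalent to
$t\Lambda_{i-1}\subset\Lambda_{p(i)}$ for all $i$. On the open subset where
$V\to\Lambda_0/\Lambda_\ell$ is bijective, we therefore obtain a point of $N_\Psi$ by letting $x$
be multiplication by $t$ and $F^i=\Lambda_{i-1}/\Lambda_\ell$. Conversely, given $(F,x)$, let
$\Lambda_{i-1}$ be the inverse image of $F^i$ under the map $V[[t]]\to V$ that sends $vt^m$ to
$x^mv$. This identifies $N_\Psi$ with an open subset of $\overline N_\Psi$.

\subsection{A Bott--Samelson variety}
A periodic flag is a chain of lattices $(\Pi_m)_{m\in\Z}$ in $V((t))$ with
$\dim\Pi_m/\Pi_{m+1}=1$ and $\Pi_{m+\ell}=t\Pi_m$. A \emph{move at $m$} replaces $\Pi_m$ by any
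lattice strictly between its two neighbors, and changes its translates accordingly. This is the
$\mathbb P^1$-correspondence that induces the Demazure operator of index $m\bmod\ell$.

Start with a fixed periodic flag with $\Pi_0=V[[t]]$. For $j=1,\dots,\ell$ in turn, perform
moves at
\[
m=u(j)+\ell-1,\ u(j)+\ell-2,\ \dots,\ j,
\]
and let $\Lambda_j$ be the resulting value of $\Pi_j$. The sequences of such moves form an
affine Bott--Samelson variety $\mathcal B$.

The moves of stage $j$ do not affect $\Pi_{u(j)},\dots,\Pi_{j-1}$. By induction, at the end of
stage $j$ we have $\Pi_m=\Lambda_m$ for $u(j)\le m\le j$. In particular,
$\Lambda_j\supset\Pi_{u(j)+\ell}=t\Lambda_{u(j)}$, so we obtain a morphism
$\mathcal B\to\overline N_\Psi$. It is surjective. Indeed, let $\Lambda\subset\Lambda_{j-1}$ be a
hyperplane containing $t\Lambda_{u(j)}$. Each move of stage $j$ can be made so that the new
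$\Pi_m$ lies in $\Lambda$, because $\Pi_{m-1}\cap\Lambda$ has codimension at most $1$ in
$\Pi_{m-1}$ and contains the current $\Pi_{m+1}$. The stage then ends with $\Lambda_j=\Lambda$.

\subsection{Proof of Lemma \ref{lem:Fano}}
Bott--Samelson varieties are known to be of Fano type \cite{AS}; we recall the argument. The
variety $\mathcal B$ is a tower of $\mathbb P^1$-bundles with sections. The inverse images
$Z_1,\dots,Z_r$ of these sections form a simple normal crossing divisor. By
\cite[Proposition 8.1.2]{Ku}, we have $-K_{\mathcal B}=\sum_iZ_i+\Theta$, where $\Theta$ is the
pullback of an ample class on the affine flag variety. By induction on the height of the tower,
$\sum_i n_iZ_i$ is ample for suitable $n_1\gg\cdots\gg n_r>0$. For a small rational
$\epsilon>0$, put $\Delta_{\mathcal B}=\sum_i(1-\epsilon n_i)Z_i$. Then
$(\mathcal B,\Delta_{\mathcal B})$ is klt, and
$-K_{\mathcal B}-\Delta_{\mathcal B}=\Theta+\epsilon\sum_in_iZ_i$ is ample.

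It follows from \cite{FG} that $\overline N_\Psi$ is of Fano type. Restricting its boundary
divisor to the open subset $N_\Psi$ proves Lemma~\ref{lem:Fano}.

\end{document}
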